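\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\BV}{BV}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the single source theorem]{A short proof of the single source theorem\\ for primitive points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ over a number field $K$, whose Jacobian is simple or has finitely many $K$-points. Let $n\ge 2$, and suppose $g>(n-1)^2$ and $g \ge 3$. Khawaja and Siksek showed that if $C$ has infinitely many primitive points of degree $n$, then all but finitely many of them lie in rational fibres of one degree $n$ morphism $C\to\PP^1$. They also showed that if $S_n$ or $A_n$ occurs infinitely often as the Galois group of a degree $n$ point, then no other primitive group does.

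We give short proofs of both theorems, with the same hypotheses. Apart from the theorems of Faltings, the first needs only a dimension count in a Riemann--Roch space, and the second only a commutator calculation with $3$-cycles. The latter replaces both the classification of finite simple groups and the computer calculations in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least $2$ over a number field has finitely many rational points, but it may have infinitely many points of a fixed degree $n\ge 2$. One expects such an infinite family to have a geometric explanation. For quadratic points, Harris and Silverman \cite{HS} showed that the explanation is a double cover of the line or of an elliptic curve; the survey of Viray and Vogt \cite{VV} describes what is known in higher degree. Khawaja and Siksek \cite{KS} found that the picture is especially clean for points with primitive Galois group. The purpose of this paper is to simplify the proofs of their two main theorems.

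\medskip

We first fix some terminology. Let $K$ be a perfect field. Unless we say otherwise, a curve over $K$ is smooth, projective and geometrically irreducible, and all divisors, functions and morphisms are defined over $K$. A point $P\in C(\Kbar)$ has \textbf{degree} $n$ if it has exactly $n$ conjugates over $K$. Its \textbf{Galois group} is the subgroup of $S_n$ through which $\Gal(\Kbar/K)$ permutes these conjugates. A transitive subgroup of $S_n$ is \textbf{primitive} if it preserves no partition of $\{1,\dotsc,n\}$ other than the two trivial ones. If the Galois group of $P$ is primitive, then we call $P$ a \textbf{primitive point}, and the sum of its conjugates a \textbf{primitive divisor}. As usual, $L(D)$ is the Riemann--Roch space of a divisor $D$, and $\ell(D)=\dim_K L(D)$.

\begin{thm}[Khawaja and Siksek]\label{thm:single}
Let $C$ be a curve over a number field $K$, with genus $g$ and Jacobian $J$, and let $n\ge 2$. Assume that
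\begin{equation}\label{eqn:genus}
g>(n-1)^2, \qquad g\ge 3,
\end{equation}
and that $J$ is simple or $J(K)$ is finite. If there are infinitely many primitive degree $n$ points on $C$, then there is a morphism $\varphi:C\to\PP^1$ of degree $n$ over $K$ such that, with finitely many exceptions, every primitive degree $n$ divisor has the form $\varphi^*(\alpha)$ with $\alpha\in\PP^1(K)$.
\end{thm}

This is the single source theorem. The condition $g \ge 3$ is automatic for $n\ge 3$.

\begin{thm}[Khawaja and Siksek]\label{thm:primitive}
Let $K$, $C$, $n$ be as in Theorem~\ref{thm:single}, with the same assumptions on $g$ and $J$. If infinitely many degree $n$ points on $C$ have Galois group $A_n$ or $S_n$, then only finitely many have a primitive Galois group different from $A_n$ and $S_n$.
\end{thm}

As in \cite{KS}, the assumption on $J$ can be weakened: it is enough that the Abel--Jacobi image $W_n\subseteq J$ of the $n$-th symmetric power of $C$ contains no translate of an abelian subvariety of positive rank. We also allow `simple' to mean simple over $K$.

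\medskip

The original proof of Theorem~\ref{thm:single} (we follow the January 2024 arXiv version of \cite{KS}) uses a plane model of $C$ to bound $\ell(D)$ for primitive $D$, and then a model in $\PP^1\times\PP^1$ to compare two pencils. The deduction of Theorem~\ref{thm:primitive} is much harder. It reduces to maximal subgroups and applies the fixed point ratio bounds of Burness and Guralnick \cite{BG}, which depend on the classification of finite simple groups. It also needs \texttt{Magma} calculations for $n=5$, $6$, $7$, and a study of the constant field of a Galois closure.

Viray and Vogt \cite[Theorem 6.0.1]{VV} have since used the Castelnuovo--Severi inequality to prove a related single source theorem for arbitrary Jacobians. Kadets and Neftin \cite[Section 5]{KN} study Galois groups of fibres of $A_n$- and $S_n$-covers in much greater generality, allowing fibres above points of higher degree. They too rely on \cite{BG}, and give a classification-free alternative for covers of degree at least $7900$. For finer genus estimates for covers with these monodromy groups, see Guralnick and Shareshian \cite{GSh}.

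\medskip

Our proofs rest on two elementary statements.

\begin{thm}\label{thm:value}
Let $C$ be a curve of genus $g$ over a perfect field $K$. Let $P$ be a primitive point of degree $n\ge 2$, and suppose that the sum $D$ of its conjugates satisfies $\ell(D)\ge 2$. Let $\varphi:C\to\PP^1$ be a morphism of degree $d\ge 1$. If $g>(n-1)(d-1)$, then $\varphi(P)\in\PP^1(K)$.
\end{thm}

Theorem~\ref{thm:value} takes the place of both geometric steps in the original proof of Theorem~\ref{thm:single}. Its proof is the classical dimension count behind the inequalities of Riemann and Castelnuovo \cite[Section 3.11]{Stichtenoth}, carried out at the point $P$. The idea of combining those inequalities with primitivity is due to Khawaja and Siksek \cite{KSprim}.

The main saving comes from the second statement. If $\sigma$ acts on a finite set $\Omega$, its \textbf{index} $\ind(\sigma,\Omega)$ is $\#\Omega$ minus the number of orbits of $\sigma$.

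\begin{thm}\label{thm:index}
Let $n\ge 5$, let $G=A_n$ or $S_n$, and let $H$ be a subgroup of $G$ containing no $3$-cycle. Write $m=[G:H]$. Then every $\sigma\ne 1$ in $G$ satisfies
\[
\ind(\sigma,G/H)\;\ge\;
\begin{cases}
m/3 & \text{if $n=5$},\\
m/6 & \text{if $n\ge 6$}.
\end{cases}
\]
In particular, $\ind(\sigma,G/H)\ge m/n$.
\end{thm}

The constants $1/3$ and $1/6$ are attained for $n=5$ and $n=6$, as the computations in \cite[Table 1]{KS} show. To prove Theorem~\ref{thm:index} we follow the textbook proof that $A_n$ is simple, and keep track of how many commutators it takes to reach a $3$-cycle. Bounding the fixed space of an element by means of a few of its conjugates is a familiar device in group theory; see for example \cite{GSaxl}. We have not found Theorem~\ref{thm:index}, or this way of proving Theorem~\ref{thm:primitive}, in the literature. The overall plan, including both appeals to Faltings and the count of branch values, remains that of \cite{KS}, but we assume no result from that paper.

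\medskip

The paper is organized as follows. Section~\ref{sec:groups} recalls two classical facts about primitive groups. We prove Theorem~\ref{thm:value} in Section~\ref{sec:RR}, and deduce Theorem~\ref{thm:single} in Section~\ref{sec:single}. Section~\ref{sec:index} contains the proof of Theorem~\ref{thm:index}. In Section~\ref{sec:fibres} we use it to show that, for an $A_n$- or $S_n$-cover with many branch values, almost every rational fibre has a $3$-cycle in its Galois group. Theorem~\ref{thm:primitive} follows in Section~\ref{sec:primitive}.

\section{Two Facts about Primitive Groups}\label{sec:groups}

A transitive group of degree at least $2$ is primitive exactly when its point stabilizers are maximal subgroups \cite[Corollary 1.5A]{DM}. By the Galois correspondence, if $P$ is a primitive point then no field lies strictly between $K$ and $K(P)$. This is all that we need for Theorem~\ref{thm:single}.

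For Theorem~\ref{thm:primitive} we need a lemma of Jordan \cite[Theorem 3.3A]{DM}, whose proof we recall.

\begin{lem}[Jordan]\label{lem:Jordan}
If a primitive subgroup $H$ of $S_n$ contains a $3$-cycle, then it contains $A_n$.
\end{lem}
\begin{proof}
Two $3$-cycles whose supports meet generate the alternating group on the union of their supports. Indeed, they generate a transitive subgroup of $A_k$ with $k\in\{3,4,5\}$, and no proper subgroup of $A_k$ has order divisible by both $3$ and $k$.

Write $a\sim b$ if $a=b$ or some $3$-cycle in $H$ moves both $a$ and $b$. If $a$, $b$, $c$ are distinct and $a\sim b\sim c$, then $(a\;b\;c)\in H$ by the above. Thus $\sim$ is an equivalence relation. It is preserved by $H$ and is not equality, so by primitivity it has only one class. Hence $H$ contains every $3$-cycle.
\end{proof}

\section{Primitivity and the Riemann--Roch Theorem}\label{sec:RR}

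\begin{proof}[Proof of Theorem~\ref{thm:value}]
Suppose $\varphi(P)\notin\PP^1(K)$, and regard $\varphi$ as an element of $K(C)$. Then $\varphi$ is regular at $P$, and $\theta=\varphi(P)$ lies in $K(P)$ but not in $K$. Since $P$ is primitive, $\theta$ has degree $n$ over $K$. Choose a non-constant $f\in L(D)$. As $D$ is a single Galois orbit, the polar divisor of $f$ is $D$.

We claim that, for every $N \ge 0$, the functions
\begin{equation}\label{eqn:monomials}
f^i\varphi^j, \qquad 0\le i\le N,\quad 0\le j\le n-1,
\end{equation}
are linearly independent over $K$. A non-trivial relation can be written as $\sum_{i=0}^k a_i(\varphi)f^i=0$, where the $a_i\in K[x]$ have degree less than $n$ and $a_k\ne 0$. Dividing by $f^k$ and evaluating at $P$ gives $a_k(\theta)=0$, which is impossible. This proves the claim.

The functions \eqref{eqn:monomials} belong to $L(ND+(n-1)E)$, where $E$ is the polar divisor of $\varphi$. For large $N$, the Riemann--Roch theorem therefore gives
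\[
(N+1)n \;\le\; Nn+(n-1)d+1-g.
\]
This says that $g\le (n-1)(d-1)$, contrary to hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

We use Faltings' theorem on subvarieties of abelian varieties \cite{Faltings94} in the following form.

\begin{thm}[Faltings]\label{thm:Faltings}
Let $V$ be a closed subvariety of an abelian variety $A$, both defined over a number field $K$. Then $V(K)$ is a finite union of sets $x+B(K)$, where $x\in V(K)$ and $B$ is an abelian subvariety of $A$ over $K$ with $x+B\subseteq V$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix an effective divisor $D_0$ of degree $n$, and let $W_n\subseteq J$ be the image of the $n$-th symmetric power of $C$ under $D\mapsto[D-D_0]$. By \eqref{eqn:genus} we have $\dim W_n\le n<g$. Apply Theorem~\ref{thm:Faltings} to $W_n$. Every $B$ that occurs has $B(K)$ finite: this is clear if $J(K)$ is finite, and if $J$ is simple then $B=0$ because $B\ne J$. (It is also clear under the weaker assumption mentioned in the introduction.) Hence $W_n(K)$ is finite, and the effective divisors of degree $n$ fall into finitely many linear equivalence classes.

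An effective divisor with $\ell(D)=1$ is the only effective divisor in its class. Therefore all but finitely many primitive degree $n$ divisors satisfy $\ell(D)\ge 2$. Choose one that does, say $E$, and a non-constant $\varphi\in L(E)$. Since $E$ is a single Galois orbit, it is the polar divisor of $\varphi$, so $\varphi:C\to\PP^1$ has degree $n$.

Now let $D$ be any primitive degree $n$ divisor with $\ell(D)\ge 2$, and let $P$ be a point of $D$. Theorem~\ref{thm:value}, with $d=n$, shows that $\alpha=\varphi(P)$ belongs to $\PP^1(K)$. The fibre $\varphi^*(\alpha)$ has degree $n$ and contains all $n$ conjugates of $P$, so it equals $D$.
\end{proof}

\section{Commutators and the Index of a Permutation}\label{sec:index}

We compose permutations from right to left, and write $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Abbreviate $\ind(\sigma,G/H)$ to $\ind(\sigma)$. This is the rank of $\sigma-1$ on the permutation module $\Q[G/H]$. It is unchanged if $\sigma$ is inverted or conjugated in $G$, and it does not increase if $\sigma$ is replaced by a power. The identity $\sigma\rho-1=\sigma(\rho-1)+(\sigma-1)$ shows that $\ind(\sigma\rho)\le\ind(\sigma)+\ind(\rho)$. Taking $\rho=\tau\sigma^{-1}\tau^{-1}$, we obtain
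\begin{equation}\label{eqn:comm}
\ind(\sigma)\;\ge\;\tfrac12\ind([\sigma,\tau]) \qquad \text{for all $\sigma,\tau\in G$}.
\end{equation}
We shall only use this with $\tau$ a $3$-cycle, and all $3$-cycles belong to $G$.

\smallskip

\emph{Step 1: if $\sigma$ is a $3$-cycle, then $\ind(\sigma)=2m/3$.} No conjugate of $\sigma$ lies in $H$, so $\sigma$ fixes no coset. All its orbits on $G/H$ therefore have length $3$.

\smallskip

\emph{Step 2: if $\sigma\ne 1$ moves at most five letters, then $\ind(\sigma)\ge m/3$.} Passing to a power, we may suppose that $\sigma$ has prime order, and by Step 1 that it is not a $3$-cycle. Then $\sigma$ is one of
\[
(a\;b), \qquad (a\;b)(d\;e), \qquad (a\;b\;c\;d\;e),
\]
for some distinct letters $a,b,c,d,e$. Let $\tau=(a\;b\;c)$. In the first two cases $\sigma\tau\sigma^{-1}=\tau^{-1}$, so $[\sigma,\tau]=\tau$. In the third, $[\sigma,\tau]=(b\;c\;d)(a\;c\;b)=(a\;d\;b)$. The commutator is thus always a $3$-cycle, and we apply \eqref{eqn:comm} and Step 1. This settles the case $n=5$.

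\smallskip

\emph{Step 3: if $\sigma\ne 1$ is arbitrary, then $\ind(\sigma)\ge m/6$.} Choose a letter $a$ with $b=\sigma(a)\ne a$, and a letter $c\notin\{a,b,\sigma(b)\}$. Let $\tau=(a\;b\;c)$. Then
\[
\sigma\tau\sigma^{-1}=(b\;\;\sigma(b)\;\;\sigma(c)),
\]
which differs from $\tau$ because $\sigma(b)\ne c$. So $[\sigma,\tau]$ is non-trivial, and it moves only letters among $a$, $b$, $c$, $\sigma(b)$, $\sigma(c)$. Now apply \eqref{eqn:comm} and Step 2.
\end{proof}

\section{Galois Groups of Fibres}\label{sec:fibres}

Let $K$ be a number field and let $\varphi:C\to\PP^1$ be a morphism of degree $n$. Write $\BV(\varphi)\subset\PP^1(\Kbar)$ for its set of branch values, and $U$ for the complement of this set in $\PP^1_K$. Let $\KK$ be the Galois closure of $K(C)/K(\varphi)$, and let $G\subseteq S_n$ be its Galois group. Equivalently, $G$ is the image of the \'etale fundamental group $\pi_1(U)$ acting on a fibre of $\varphi$.

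For a subgroup $H$ of $G$, let $\pi_H:X_H\to\PP^1$ be the cover with function field $\KK^H$. It has degree $[G:H]$, it is \'etale over $U$, and there it corresponds to the $\pi_1(U)$-set $G/H$. The curve $X_H$ is smooth, projective and irreducible over $K$, but we do not assume that it is geometrically irreducible. We use two standard consequences of the correspondence between covers and $\pi_1(U)$-sets; see \cite[Chapter 4]{Szamuely}.
\begin{enumerate}[(a)]
\item Each $\alpha\in U(K)$ determines a homomorphism $\Gal(\Kbar/K)\to G$ up to conjugacy. We fix a representative and call its image $G_\alpha$. Through this homomorphism, $\varphi^{-1}(\alpha)$ is isomorphic as a Galois set to $\{1,\dotsc,n\}$, and $\pi_H^{-1}(\alpha)$ to $G/H$. In particular, $G_\alpha$ is the Galois group of the fibre $\varphi^*(\alpha)$.
\item Each $\beta\in\BV(\varphi)$ determines, up to conjugacy, a cyclic inertia subgroup $\langle\sigma_\beta\rangle$ of $G$. The orbit lengths of $\sigma_\beta$ on $\{1,\dotsc,n\}$ and on $G/H$ are the ramification indices of $\varphi$ and of $\pi_H$, respectively, at the geometric points above $\beta$. In particular, $\sigma_\beta\ne 1$.
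\end{enumerate}
This is the usual setting for Hilbert's irreducibility theorem; compare \cite[Section 3.3]{Serre} and \cite[Section 2]{KN}.

\begin{lem}\label{lem:fibres}
Suppose that $n\ge 5$, that $G\supseteq A_n$, and that $\#\BV(\varphi)>2n$. Then $G_\alpha$ contains a $3$-cycle for all but finitely many $\alpha\in U(K)$.
\end{lem}
\begin{proof}
As $G$ has finitely many subgroups, it is enough to fix a subgroup $H$ containing no $3$-cycle, and to show that $G_\alpha=H$ for only finitely many $\alpha$. For any such $\alpha$, the group $G_\alpha$ fixes the trivial coset in $G/H$, so by (a) there is a $K$-point of $X_H$ above $\alpha$. It therefore suffices to show that $X_H(K)$ is finite.

We may suppose that $X_H(K)$ is non-empty. The geometric components of $X_H$ are disjoint and are permuted transitively by $\Gal(\Kbar/K)$. A component containing a $K$-point is fixed, so $X_H$ is geometrically irreducible. Write $m=[G:H]$. The Riemann--Hurwitz formula, together with (b) and Theorem~\ref{thm:index}, gives
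\[
2\genus(X_H)-2 \;=\; -2m+\sum_{\beta\in\BV(\varphi)}\ind(\sigma_\beta,G/H)
\;>\; -2m+2n\cdot\frac{m}{n} \;=\; 0.
\]
Thus $X_H$ has genus at least $2$. Such a curve has finitely many points over a number field, by Faltings' proof of the Mordell conjecture \cite{Faltings83}.
\end{proof}

\noindent\textbf{Remark.} Using the full strength of Theorem~\ref{thm:index}, the same proof shows that $13$ branch values are enough for every $n\ge 6$, and that $7$ are enough for $n=5$.

\section{Proof of Theorem~\ref{thm:primitive}}\label{sec:primitive}

For $n\le 4$ every primitive subgroup of $S_n$ is $A_n$ or $S_n$, so we assume $n\ge 5$. Both $A_n$ and $S_n$ are primitive, so Theorem~\ref{thm:single} applies. Let $\varphi$ be the morphism it provides, and keep the notation of Section~\ref{sec:fibres}. A primitive divisor has no repeated points, so all but finitely many primitive degree $n$ divisors are fibres $\varphi^*(\alpha)$ with $\alpha\in U(K)$. By hypothesis, one of these fibres has $G_\alpha\supseteq A_n$. Hence $G\supseteq A_n$.

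Each branch value contributes at most $n-1$ to the Riemann--Hurwitz formula for $\varphi$. Using \eqref{eqn:genus}, we find that
\[
(n-1)\cdot\#\BV(\varphi)\;\ge\;2g-2+2n\;\ge\;2(n-1)^2+2n\;>\;2n(n-1),
\]
so $\#\BV(\varphi)>2n$. By Lemma~\ref{lem:fibres}, all but finitely many primitive degree $n$ points therefore have a $3$-cycle in their Galois group. By Lemma~\ref{lem:Jordan}, the Galois group of any such point is $A_n$ or $S_n$. \qed

\end{document}
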